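\documentclass{amsart}
\usepackage{amsmath,amssymb,enumerate,a4wide,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\newtheorem{rem}[thm]{Remark}
\newtheorem{fact}[thm]{Fact}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\E}{\mathbb E}
\newcommand{\N}{\mathbb N}
\newcommand{\T}{\mathbb T}
\newcommand{\ii}{\mathrm i}
\numberwithin{equation}{section}

\begin{document}

\title[Nonlinear embeddings into Lorentz operator ideals]{Lack of nonlinear embeddings from Lorentz function spaces into Lorentz operator ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that $L_{p_1,q_1}(0,1)$ admits a coarse Lipschitz embedding into a normable Lorentz ideal $\cC_{p_2,q_2}$ if and only if $p_1=q_1=2$. If $p_1>2$ and $1<p_2,q_2<\infty$, there is not even a coarse or a uniform embedding, whatever the relation between the four indices. For normable ideals, this removes linearity from the theorems of Huang--Sukochev--Zanin and Gao--Huang. For $q_2<1$, linearity cannot be removed.
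\end{abstract}

\maketitle

\section{Introduction}
\subsection{Main results}
For a map $F:X\to Y$ between quasi-Banach spaces, put
$$\omega_F(t)=\sup_{\|x-y\|\le t}\|F(x)-F(y)\|,\qquad \rho_F(t)=\inf_{\|x-y\|\ge t}\|F(x)-F(y)\|.$$
The map is a \emph{coarse embedding} if $\omega_F$ is finite and $\rho_F(t)\to\infty$ as $t\to\infty$. It is a \emph{uniform embedding} if $\rho_F(t)>0$ for $t>0$ and $\omega_F(t)\to0$ as $t\to0$. It is a \emph{coarse Lipschitz embedding} if, for some $A\ge1$,
\begin{equation}\label{CL}
A^{-1}\|x-y\|-A\le\|F(x)-F(y)\|\le A\|x-y\|+A,\qquad x,y\in X.
\end{equation}
A linear isomorphic embedding has all three properties.

Huang, Sukochev and Zanin \cite{HSZ} proved that a linear isomorphic embedding of $L_{p_1,q_1}(0,1)$ into $\cC_{p_2,q_2}$ can exist only if $p_1=q_1=2$ or $p_1=q_1=q_2>2$. Gao and Huang \cite{GH} then excluded the second alternative. Both proofs work with basic sequences and rely on linearity.

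\begin{quest}
Is the obstruction metric? In other words, does it persist for nonlinear embeddings?
\end{quest}

We say that $(p,q)$ is in the \emph{Banach range} if $1<p<\infty$ and $1\le q<\infty$, or if $p=q=1$. These are the finite indices for which Lorentz spaces are normable \cite{Hunt}. Our first theorem settles the coarse Lipschitz question in this whole range.

\begin{thm}\label{A}
Let $(p_2,q_2)$ be in the Banach range.
\begin{enumerate}[{\rm (i)}]
\item For $0<p_1,q_1<\infty$, the space $L_{p_1,q_1}(0,1)$ admits a coarse Lipschitz embedding into $\cC_{p_2,q_2}$ if and only if $p_1=q_1=2$.
\item If $q_2\ne2$, then $L_2(0,1)$ is, up to an equivalent norm, the only symmetric Banach function space on $(0,1)$ which admits a coarse Lipschitz embedding into $\cC_{p_2,q_2}$.
\end{enumerate}
\end{thm}

For $p_1>2$, the hard case of the linear theory, no quantitative control of the embedding is needed.

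\begin{thm}\label{B}
Let $2<p_1<\infty$, $0<q_1<\infty$ and $1<p_2,q_2<\infty$. There is a constant $C$ such that every map $F:L_{p_1,q_1}(0,1)\to\cC_{p_2,q_2}$ satisfies
$$\sup_{t>0}\rho_F(t)\le C\inf_{t>0}\omega_F(t).$$
In particular, $L_{p_1,q_1}(0,1)$ embeds into $\cC_{p_2,q_2}$ neither coarsely nor uniformly.
\end{thm}

The threshold $2$ is exact. For $p_1\le2$, Schoenberg's theorem embeds $(L_{p_1},\|\cdot\|^{p_1/2})$ isometrically into $\ell_2$ (see \cite[Chapter 8]{BeL}), and $\ell_2$ is the first row of every ideal. Thus, for $1<p_2,q_2<\infty$, the space $L_{p_1}(0,1)$ embeds coarsely, or uniformly, into $\cC_{p_2,q_2}$ if and only if $p_1\le2$.

Unlike its linear counterpart, Theorem \ref{A} does not extend to all quasi-Banach ideals.

\begin{prop}\label{C}
Let $0<p_2<\infty$, $0<q_2<1$ and $2q_2<p_1<2$. Then $L_{p_1}(0,1)$ admits a coarse Lipschitz embedding into $\cC_{p_2,q_2}$.
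\end{prop}

\subsection{Background and motivation}
The linear problem goes back to Arazy and Lindenstrauss \cite{AL}, who treated the pair $L_p(0,1)$, $\cC_p$. Astashkin, Huang and Sukochev \cite{AHS} extended their result to many symmetric spaces, and \cite{HSZ,GH} completed the Lorentz scale.

A bi-Lipschitz embedding of a separable Banach space into a reflexive one can be differentiated, so it is covered by the linear theory. This fails for the embeddings considered here. Ribe's theorem extracts finite representability from a coarse Lipschitz embedding, but $L_q$ is finitely representable in $\cC_{p,q}$, since the latter contains $\ell_q$. An infinite-dimensional argument is therefore required.

The closest nonlinear work is that of Kalton and Randrianarivony \cite{KR}. They showed that $L_p$, $1\le p\ne2<\infty$, has no coarse Lipschitz embedding into $\ell_p\oplus\ell_2$. Their obstruction is present already in $\ell_p(\ell_2)$, which is a subspace of $\cC_p$. For coarse embeddings of $L_p$ into $\ell_p$, $p>2$, see Baudier \cite{Ba} and \cite[Problem 24]{BaL}. The case of four equal indices in Theorem \ref{B} gives a negative answer to that problem. The point of Theorem \ref{B} is that the convexity and concavity exponents of the target may be arbitrarily far apart.

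Both proofs separate the large singular values of $F(x)$ from the small ones. For the large ones, we smooth $F$ and apply Lindeberg's replacement method to the derivative. The result is that this part of $F$ sees only the $L_2$-norm of a fine random perturbation. This is a nonlinear substitute for the selection arguments of \cite{AL,GH}. In Theorem \ref{A}, the small singular values are removed either by the concentration theorem of \cite{KR}, or by an iterated form of Enflo's midpoint argument (compare \cite{JLS,K}). In Theorem \ref{B}, we hide $k$ perturbations in $k$ large backgrounds and apply the theorem of \cite{KR} to all of them at once.

\section{Some properties of Lorentz ideals}\label{s2}

We write $\mu(z)$ for the decreasing rearrangement of a function, or the singular value function of a compact operator on $H=\ell_2$. The Lorentz quasi-norm is $(\int\mu(t;z)^q\,dt^{q/p})^{1/q}$. The operator $z^{[r]}$ consists of the first $r$ terms of a Schmidt expansion of $z$. Scalars are complex. The real case follows, because a real symmetric space on $(0,1)$ is isomorphic to its square.

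The constants $C,c>0$ may change from line to line. They depend only on the spaces and on the constants $A$ in \eqref{CL} and $C_0$ in \eqref{T1}.

From now on, $Y=\cC_{p,q}$, where $(p,q)=(p_2,q_2)$ is in the Banach range. Suppose first that $p>1$. Fix a finite $s>\max\{p,p'\}$, with also $s>\max\{q,q'\}$ if $q>1$. Define $\theta$ by $\frac1p=\frac{1-\theta}{s'}+\frac\theta s$. For $m\ge1$ and $I\subset\N$, put
$$\|z\|_{(m)}=2^{-m\theta}\inf_{z=a+b}\big(\|a\|_{s'}^2+4^m\|b\|_s^2\big)^{1/2},\qquad \|z\|_I=\Big(\sum_{m\in I}\|z\|_{(m)}^q\Big)^{1/q}.$$
The notation $\|z\|_{\le J}$ and $\|z\|_{>J}$ has the obvious meaning. Since $Y=(\cC_{s'},\cC_s)_{\theta,q}$, we may and do equip $Y$ with the unitarily invariant norm $\|z\|=\|z\|_\N$. We refer to \cite{PX} for interpolation, uniform convexity, type and cotype of Schatten classes.

Each space $Y_m=(\cC_s,\|\cdot\|_{(m)})$ is isometric to a quotient of $W=\cC_{s'}\oplus_2\cC_s$. The space $W$ is uniformly convex of power type, so $Y$ has finite cotype. For $J\ge1$, the norm $\|\cdot\|_{\le J}$ is equivalent to $\|\cdot\|_s$. If $q>1$, then both $\|\cdot\|_{\le J}$ and $\|\cdot\|$ are uniformly convex.

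For $p=q=1$, we use the trace norm and put $\|z\|_I=\|e_Ize_I\|_1$, where $e_I$ is the coordinate projection. This space has cotype $2$. In all cases, for disjoint sets $I_i$,
\begin{equation}\label{blocks}
\sum_i\|z\|_{I_i}^q\le\|z\|^q,\qquad \lim_{J\to\infty}\|z\|_{>J}=0,\qquad\lim_{J'\to\infty}\|z\|_{(J,J']}=\|z\|_{>J}.
\end{equation}

\begin{lem}\label{rank}
Let $p>1$. For every $J$ there is $r$ such that $\|z-z^{[r]}\|\le C\|z\|_{>J}$ for all $z\in Y$.
\end{lem}
\begin{proof}
Let $n_m=\lceil2^{m/(1/s'-1/s)}\rceil$. If $z=a+b$, then $\mu(2n;z)\le n^{-1/s'}\|a\|_{s'}+n^{-1/s}\|b\|_s$. Hence $n_m^{1/p}\mu(2n_m;z)\le C\|z\|_{(m)}$. The ratios $n_{m+1}/n_m$ are bounded, so for $r=2n_{J+1}$ we get
$$\|z-z^{[r]}\|^q\le C\sum_{m>J}n_m^{q/p}\mu(2n_m;z)^q\le C\|z\|_{>J}^q.$$
\end{proof}

For an infinite set $\mathbb M\subset\N$, let $[\mathbb M]^k$ be the set of increasing $k$-tuples from $\mathbb M$.

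\begin{fact}[{\cite[Theorem 4.2]{KR}}]\label{KR}
Let $1<q<\infty$, $\lambda>0$, and let $\Theta:[\N]^k\to\ell_q$ be bounded. Suppose that $\|\Theta(\bar n)-\Theta(\bar n')\|\le\lambda$ whenever $\bar n$ and $\bar n'$ differ in one position. Then $\operatorname{diam}\Theta([\mathbb M]^k)\le3\lambda k^{1/q}$ for some infinite $\mathbb M$.
\end{fact}

Let $\gamma=(\gamma_b)_{b\le N}$ be a standard Gaussian vector. Denote by $R_j$ the projection onto the $j$-th Wiener chaos, and by $T_\tau=\sum_j\tau^jR_j$ the Ornstein--Uhlenbeck operator. The next fact is Pisier's $K$-convexity theorem \cite{P}. Its Gaussian form follows from the Walsh form by the central limit theorem.

\begin{fact}\label{Pisier}
If a Banach space $Z$ has nontrivial type and $1<a<\infty$, there is $K$, independent of $N$, such that $\|R_j\|_{L_a(Z)\to L_a(Z)}\le K^j$ for all $j$.
\end{fact}

We shall use that a bound for a scalar operator on $Z$-valued $L_a$-spaces passes to subspaces, quotients and $\ell_a$-sums. In particular, a bound on $L_q(W)$ gives the same bound for the $L_q$-norm of $\|\cdot\|_I$, for every $I$.

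Finally, a separable quasi-Banach space has a countable Borel partition into sets of diameter at most $1$. So a map $F$ on it is within distance $\omega_F(1)$ of a Borel map with countable range. We call such maps \emph{discrete}. Every function of a discrete map is Borel.

\section{An invariance principle}

The main result of this section is an application of Lindeberg's method.

\begin{thm}\label{Lind}
Let $\nu$ be a unitarily invariant norm on $\cC_2$ dominated by a multiple of $\|\cdot\|_u$ for some $2<u\le\infty$. Let $\xi_b$ be independent copies of a real centred random variable with variance $\tau^2$ and finite third absolute moment. For all $M,\delta>0$ there is $\eta>0$ such that
$$\Big|\E\,\nu\Big(\sum_b\xi_bz_b\Big)-\tau\,\E\,\nu\Big(\sum_b\gamma_bz_b\Big)\Big|\le\delta$$
for every finite family with $\sum_b\|z_b\|_2^2\le M$ and $\max_b\|z_b\|_2\le\eta$.
\end{thm}
\begin{proof}
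The second moments of $\|\sum\xi_bz_b\|_2$ and $\|\sum\tau\gamma_bz_b\|_2$ are at most $\tau^2M$. So it suffices to compare the expectations of $\chi(\|z\|_2^2)\nu(z)$, where $\chi$ is a fixed smooth function with compact support.

The decreasing nonnegative sequences in a ball of $\ell_2$ form a compact subset of $\ell_{\min\{u,4\}}$. On this set $\nu$ is continuous, and the power sums $\sum_j\lambda_j^{2l}$, $l\ge2$, are continuous and separate points. By the Stone--Weierstrass theorem, on each ball of $\cC_2$ the norm $\nu$ is a uniform limit of polynomials $Q(z)$ in the quantities $\operatorname{Tr}(z^*z)^l$, $l\ge2$.

The function $\chi(\|z\|_2^2)Q(z)$ has a bounded third derivative on the real Hilbert space $\cC_2$. Replace $\xi_b$ by $\tau\gamma_b$ one index at a time. The terms of order at most two in Taylor's formula have equal expectations. The total error is therefore at most a fixed multiple of $\sum_b\|z_b\|_2^3\le M\eta$.
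\end{proof}

We apply this theorem to derivatives of smoothed maps. Let $\T=\mathbb R/2\pi\mathbb Z$, and view maps on $\T^N$ as periodic maps on $\mathbb R^N$. Random points of a torus are always uniformly distributed. Operations on vectors are coordinatewise.

For a bounded Borel map $G$ from $\T^N$ to a separable Banach space, put $P_\sigma G(x)=\E\,G(x+\sigma\gamma)$. The map $g=P_\sigma G$ is smooth, and
\begin{equation}\label{der}
\partial_bg(x)=\sigma^{-1}\E\,\gamma_bG(x+\sigma\gamma).
\end{equation}
For $\cC_2$-valued $G$, Bessel's inequality gives
\begin{equation}\label{Bessel}
\sum_b\|\partial_bg(x)\|_2^2\le\sigma^{-2}\sup\|G\|_2^2.
\end{equation}
Integration along a segment and translation invariance give, for every continuous seminorm $\nu$ and every $u\in\mathbb R^N$,
\begin{equation}\label{segment}
\E_x\,\nu\big(g(x+u)-g(x)\big)\le\E_x\,\nu\big(Dg(x)u\big).
\end{equation}

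\section{Maps with values near operators of bounded rank}

In this section, $X$ is a symmetric Banach function space on $(0,1)$ of finite cotype, with $\|1\|_X=1$. Its norm is order continuous. So $X$ is separable, simple functions are dense in it, and $\|\chi_{(0,\eta)}\|_X\to0$ as $\eta\to0$.

We identify $\mathbb C^N$ with the step functions on $N$ equal intervals, and put $d(x,y)=\|e^{\ii x}-e^{\ii y}\|_X$ on $\T^N$. For $\phi\in[0,1]^N$,
\begin{equation}\label{gauss}
c\|\phi\|_X\le\E\|e^{\ii\phi\gamma}-1\|_X\le\E\|\phi\gamma\|_X\le C\|\phi\|_X.
\end{equation}
The first estimate is Jensen's inequality applied to $|e^{\ii\phi\gamma}-1|$. The last holds because Gaussian and Rademacher averages are equivalent in spaces of finite cotype \cite{MP}.

\begin{defi}
The pair $(X,Y)$ is \emph{tight} if there is $C_0$ with the following property. For every $\epsilon\in(0,1)$ there is $J$ such that, for arbitrarily large $N$, some discrete map $G:\T^N\to Y$ satisfies
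\begin{equation}\label{T1}
C_0^{-1}d(x,y)-\epsilon\le\|G(x)-G(y)\|\le C_0d(x,y)+\epsilon,\qquad x,y\in\T^N,
\end{equation}
and $\E\|G(x)\|_{>J}\le\epsilon$.
\end{defi}

Here is the main result of the section.

\begin{thm}\label{tight}
If $(X,Y)$ is tight, then $X=L_2(0,1)$ with an equivalent norm.
\end{thm}

Fix a small $\epsilon$, and take $J$ and $G$ as in the definition. Subtracting a value $G(x_0)$ with $\|G(x_0)\|_{>J}\le\epsilon$, we may assume that $\|G\|\le C$ and $\E\|G\|_{>J}\le2\epsilon$. Below, $o(1)$ refers to $N\to\infty$ with $\epsilon$ fixed.

\begin{lem}\label{factor}
For large $N$ there is a discrete map $G_0:\T^N\to Y$ such that
\begin{enumerate}[{\rm (i)}]
\item $\E\|G-G_0\|\le C\epsilon$, and $\operatorname{rank}G_0(x)\le r$ with $r$ independent of $N$ and $x$;
\item $G_0=\iota\circ G'$, where $\iota:Z\to Y$ is linear, $G'$ is discrete, $\|\iota\|\le C$ and $\|G'\|_Z\le C$, and where $Z$ satisfies the conclusion of Fact \ref{Pisier} for $a=2$ with $K$ depending only on $Y$.
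\end{enumerate}
\end{lem}
\begin{proof}
We start with an observation. Let $\zeta$ be a discrete map from $\T^N$ to a totally bounded pseudometric space independent of $N$, with $\operatorname{dist}(\zeta(x),\zeta(y))\le C_0d(x,y)+\epsilon$. Then
\begin{equation}\label{conc}
\E\operatorname{dist}(\zeta(x),\zeta(x_1))\le3\epsilon+o(1)\quad\text{for some }x_1\in\T^N.
\end{equation}
Indeed, $\zeta$ oscillates by at most $\epsilon$ on a compact set $E$ whose measure is bounded below independently of $N$. Choose $\eta$ with $2C_0\|\chi_{(0,\eta)}\|_X\le\epsilon$. By concentration of product measures for the Hamming distance \cite{Le}, with probability $1-o(1)$ the point $x$ differs from a point of $E$ in at most $\eta N$ coordinates. So any $x_1\in E$ will do.

Let $p>1$, and take $r$ from Lemma \ref{rank}. Write $G(x)^{[r]}=U(x)\Lambda(x)V(x)^*$, where $U(x),V(x)$ are unitary and $\Lambda(x)$ is the diagonal operator formed by the first $r$ singular values. The Lidskii--Mirsky inequality (see \cite{GK}) gives $\|\Lambda(x)-\Lambda(y)\|\le\|G(x)-G(y)\|$. By \eqref{conc}, assertion (i) holds for $G_0(x)=U(x)\Lambda V(x)^*$, where $\Lambda=\Lambda(x_1)$.

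If $q>1$, take $Z=Y$. If $q=1$, we may assume $\Lambda\ne0$, and we define $Z$ by the norm
$$\|z\|_Z^2=\|\Lambda\|\sum_m\|z\|_{(m)}^2/\|\Lambda\|_{(m)}.$$
Then $\|z\|\le\|z\|_Z$ by the Cauchy--Schwarz inequality, and $\|G_0(x)\|_Z=\|\Lambda\|$. The space $Z$ is a subspace of an $\ell_2$-sum of quotients of $W$, which gives (ii).

Let $p=q=1$, and put $e=e_{[1,J]}$. Set $a(x)=G(x)e$ and $b(x)=(1-e)G(x)^*e$, so that $\|G-a-b^*\|_1=\|G\|_{>J}$. By polar decomposition, bounded subsets of $\cC_1e$ are totally bounded for the pseudometric $\inf_U\|z-Uz'\|_1$, where $U$ runs over the unitaries. Apply \eqref{conc} to $a$ and to $b$. This gives (i), with $r=2J$, for a map
$$G_0(x)=U(x)a_0+b_0V(x)^*,$$
where $a_0,b_0\ge0$ are fixed, $\|a_0\|_1,\|b_0\|_1\le C$, and $U(x),V(x)$ are unitary. Take $Z=\cC_2\oplus_2\cC_2$, $\iota(z,z')=za_0^{1/2}+b_0^{1/2}z'$ and $G'=(Ua_0^{1/2},b_0^{1/2}V^*)$.
\end{proof}

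Put $\sigma=\epsilon^{1/4}$ and $g=P_\sigma G_0$.

\begin{lem}\label{derivative}
There is a function $\Delta\ge0$ on $\T^N$ with $\E\Delta\le C\sigma$ such that
$$\E_\gamma\|Dg(x)(\phi\gamma)\|\le C\|\phi\|_X+\Delta(x),\qquad x\in\T^N,\quad\phi\in[0,1]^N.$$
\end{lem}
\begin{proof}
Let $\gamma',\gamma''$ be independent copies of $\gamma$, and put
$$\Phi(\gamma)=\E_{\gamma'}G_0\big(x+\sigma\phi\gamma+\sigma\sqrt{1-\phi^2}\,\gamma'\big).$$
By \eqref{der}, $R_1\Phi=\sigma Dg(x)(\phi\gamma)$. Let $\tau=\epsilon^{1/2}$; we may assume $K\tau\le1/2$. Lemma \ref{factor}(ii) gives
$$\E\|T_\tau\Phi-R_0\Phi-\tau R_1\Phi\|\le C\sum_{j\ge2}(K\tau)^j\le C\epsilon.$$
The function $T_\tau\Phi$ is given by the same formula as $\Phi$, with $\tau\phi$ in place of $\phi$. In that formula the argument of $G_0$ has the law of $x+\sigma\gamma$. Put $\beta(x)=\E\|(G-G_0)(x+\sigma\gamma)\|$. By \eqref{T1} and \eqref{gauss},
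$$\E\|T_\tau\Phi-R_0\Phi\|\le\E\|T_\tau\Phi(\gamma)-T_\tau\Phi(\gamma'')\|\le C\sigma\tau\|\phi\|_X+\epsilon+2\beta(x).$$
Add the two estimates and divide by $\sigma\tau$. Since $\E\beta\le C\epsilon$, we may take $\Delta=C(\epsilon+\beta)/(\sigma\tau)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tight}]
Let $\nu(z)$ be the supremum of $\|ez\|$ over all orthogonal projections $e$ of rank at most $2r$. This norm does not depend on $N$, is unitarily invariant, and is equivalent to the operator norm. Moreover, $\nu(z)\le\|z\|$, with equality when $\operatorname{rank}z\le2r$.

For a simple function $0\le f\le1$, let $\phi$ have independent coordinates distributed as $f$. Put
$$a(f)=\E_{x,\phi,\gamma}\,\nu\big(Dg(x)(\phi\gamma)\big).$$
The law of large numbers gives $\E\|\phi\|_X=\|f\|_X+o(1)$. By Lemma \ref{factor}(i) and \eqref{T1}, we have $\E\|g-G_0\|\le C\sigma$. So \eqref{segment} yields
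$$a(f)\ge\E\|G_0(x+\phi\gamma)-G_0(x)\|-C\sigma.$$
Using \eqref{T1} and \eqref{gauss} for the lower bound, and Lemma \ref{derivative} for the upper bound, we obtain
\begin{equation}\label{two}
c\|f\|_X-C\sigma-o(1)\le a(f)\le C\|f\|_X+C\sigma+o(1).
\end{equation}

The map $G_0$ is bounded in $\cC_2$ independently of $N$. By \eqref{Bessel}, the set
$$B(x)=\{b:\ \|\partial_bg(x)\|_2>N^{-1/4}\}$$
has $O(N^{1/2})$ elements, uniformly in $x$. Lemma \ref{derivative}, applied to $\phi\chi_{B(x)}$, shows that deleting these coordinates changes $a(f)$ and $a(1)$ by at most $C\sigma+o(1)$. To the other coordinates we apply Theorem \ref{Lind}, with $\xi_b=\phi_b\gamma_b$. Thus
$$\big|a(f)-\|f\|_2\,a(1)\big|\le C\sigma+o(1).$$
Combine this with \eqref{two} for $f$ and for $1$. Letting $N\to\infty$ and then $\epsilon\to0$, we get $c\|f\|_2\le\|f\|_X\le C\|f\|_2$. The constants do not depend on $f$, so the theorem follows by density.
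\end{proof}

\section{Proof of Theorem \ref{A}}

Let $X$ be as in the preceding section, and let $F:X\to Y$ be a discrete map satisfying \eqref{CL}.

\begin{defi}
A number $\alpha\ge1$ is \emph{admissible} for $X$ if for every $k$ there are linear maps $U_1,\dots,U_k:X\to X$ such that $c\|y\|\le\|U_iy\|\le C\|y\|$ and
$$\Big\|\sum_iU_iy_i\Big\|\le Ck^{1/\alpha}\|y\|\ \text{ if all }|y_i|\le|y|,\qquad\Big\|\sum_iU_iy_i\Big\|\ge ck^{1/\alpha}\|y\|\ \text{ if all }|y_i|=|y|.$$
\end{defi}

We identify $(0,1)^2$ with $(0,1)$ as a measure space, and write $\mathsf r_i$ for the Rademacher functions. The number $2$ is always admissible. Indeed, take $U_iy=y\otimes\mathsf r_i$. Since $X$ has finite cotype, $\|\sum y_i\otimes\mathsf r_i\|_X$ is equivalent to $\|(\sum|y_i|^2)^{1/2}\|_X$ by \cite[Proposition 2.d.1]{LT}. For $X=L_{p_1,q_1}(0,1)$, the number $p_1$ is also admissible: take $U_iy=k^{1/p_1}y\otimes\chi_{((i-1)/k,i/k)}$.

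\begin{lem}\label{small}
If some $\alpha<q$ is admissible, then $(X,Y)$ is tight.
\end{lem}
\begin{proof}
Here $q>1$, and hence $p>1$. For $\bar n\in[\N]^k$, let $x_i\in\T^{2^{n_i}}$ be independent, and put
$$\Theta(\bar n)=\Big(\Big(\E\Big\|F\Big(\sum_iU_ie^{\ii x_i}\Big)\Big\|_{(m)}^q\Big)^{1/q}\Big)_{m\ge1}\in\ell_q.$$
Changing one $n_i$ changes one summand, of norm at most $C$. So Fact \ref{KR} applies with $\lambda=C$ and gives a set $\mathbb M$. Choose $J$ so that one fixed element of $\Theta([\mathbb M]^k)$ has norm at most $1$ beyond $J$. Then all its elements have norm at most $Ck^{1/q}$ beyond $J$.

Given $N=2^n$, choose $\bar n\in[\mathbb M]^k$ with $n_1\ge n$. As a group of step functions, $\T^N$ is contained in each $\T^{2^{n_i}}$. Put
$$G(y)=k^{-1/\alpha}F\Big(\sum_iU_ie^{\ii(x_i+y)}\Big),\qquad y\in\T^N.$$
For every choice of $(x_i)$, this map satisfies \eqref{T1} with additive error $Ak^{-1/\alpha}$ and with $C_0$ independent of $k$. By translation invariance and Fubini's theorem, some choice gives $\E_y\|G(y)\|_{>J}\le Ck^{1/q-1/\alpha}$. It remains to take $k$ large.
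\end{proof}

\begin{lem}\label{large}
If some $\alpha>q$ is admissible, then $(X,Y)$ is tight.
\end{lem}
\begin{proof}
Fix $\epsilon\in(0,1)$ and a large $k$. We claim that there are $i\le k$, $w\in X$, $t\ge A/\epsilon$ and $J$ such that
\begin{equation}\label{mid}
\|F(w+tU_iy)\|_{>J}\le\epsilon t\quad\text{whenever }\|y\|_\infty\le1.
\end{equation}
Then $G(x)=t^{-1}F(w+tU_ie^{\ii x})$ has the required properties for every $N$.

Suppose that the claim fails. Put $t_i=2^{k-i}A/\epsilon$ and $D_i=t_i\mathbb Z\cap[0,t_0]$. We construct a map $w:D_k\to X$ and successive finite intervals $I_1,\dots,I_k$. Start with $w=0$ on $D_0$.

At step $i$, choose $J$ beyond the earlier intervals so that $\|F(w(\tau))\|_{>J}\le\epsilon t_i/2$ for $\tau\in D_{i-1}$. For $\tau\in D_i\setminus D_{i-1}$, set
$$w(\tau)=\tfrac12\big(w(\tau-t_i)+w(\tau+t_i)\big)+t_iU_iy_\tau.$$
Since \eqref{mid} fails, we can choose $\|y_\tau\|_\infty\le1$ so that $\|F(w(\tau))\|_{>J}>\epsilon t_i$. By \eqref{blocks}, these finitely many inequalities remain true for $\|\cdot\|_{I_i}$ with a suitable $I_i=(J,J']$.

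Let $M_i$ be the step function equal to $t_i^{-1}(F(w(\tau+t_i))-F(w(\tau)))$ between consecutive points $\tau,\tau+t_i$ of $D_i$. Then $(M_i)$ is a martingale on $(0,t_0)$ with normalised measure, and $\|M_i\|_{I_i}\ge\epsilon/2$ pointwise. The difference quotients of $w$ at consecutive points of $D_k$ have the form $\sum_i\pm U_iy_i$ with $\|y_i\|_\infty\le1$. Hence $\|M_k\|\le Ck^{1/\alpha}$. By Jensen's inequality and \eqref{blocks},
$$k(\epsilon/2)^q\le\sum_i\E\|M_i\|_{I_i}^q\le\sum_i\E\|M_k\|_{I_i}^q\le Ck^{q/\alpha}.$$
This is false for large $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
The space $L_2$ embeds linearly as the first row of $Y$. Conversely, suppose that a symmetric Banach function space $X$ admits a coarse Lipschitz embedding into $Y$. By Ribe's theorem (see \cite[Chapter 14]{AK}), $X$ is crudely finitely representable in $Y$ over the reals. So $X$ inherits the type and cotype of $Y$. In particular, it has finite cotype, and we may take the embedding to be discrete. By Lemmas \ref{small} and \ref{large} and Theorem \ref{tight}, $X=L_2$ as soon as some $\alpha\ne q$ is admissible. Taking $\alpha=2$ proves (ii).

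Now let $F$ satisfy \eqref{CL} on $L_{p_1,q_1}(0,1)$. Apply \eqref{CL} to the partial sums of $t\sum x_i$, and let $t\to\infty$. We get $\|\sum x_i\|\le A^2\sum\|x_i\|$. Hence $(p_1,q_1)$ is in the Banach range, and the preceding paragraph applies. Both $2$ and $p_1$ are admissible, so only the case $p_1=q=2$ remains.

For $p>2$, the space $\cC_{p,2}$ is a real interpolation space between $\cC_2$ and $\cC_s$ with second parameter $2$. It therefore embeds into an $\ell_2$-sum of quotients of $\cC_2\oplus_2\cC_s$, and has type $2$. By duality, $\cC_{p,2}$ has cotype $2$ for $1<p\le2$. But $L_{2,q_1}(0,1)$ has neither type $2$ nor cotype $2$ when $q_1\ne2$ \cite{Cr}. Thus $q_1=2$.
\end{proof}

\section{Proof of Theorem \ref{B}}

In this section $1<p,q<\infty$ and $X=L_{p_1,q_1}(0,1)$ with $p_1>2$. Put $v=p_1+q$. A function $f$ supported on a set of measure $M$ satisfies
\begin{equation}\label{Lv}
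\|f\|_{p_1,q_1}\le CM^{1/p_1-1/v}\|f\|_v.
\end{equation}
We shall split the indices $m$ into an initial, a middle and a final interval. The next two lemmas handle the initial and the final one. The first uses a variant of Chebyshev centres (compare \cite[Chapter 1]{BeL}). On $\T^N$, put $d_v(y,y')=\|e^{\ii y}-e^{\ii y'}\|_{L_v(0,1)}$.

\begin{lem}\label{head}
Let $h\ge1$ and $J\ge0$, and let $N$ be sufficiently large in terms of $h$ and $J$. Let $\phi\in\{0,1\}^N$ have independent coordinates with mean $h^{-2}$. If a discrete map $G:\T^N\to Y$ satisfies $\|G(y)-G(y')\|\le1+hd_v(y,y')$, then
$$\E_{y,\phi,\gamma}\|G(y+\phi\gamma)-G(y)\|_{\le J}\le C,$$
where $C$ is independent of $h$ and $J$.
\end{lem}
\begin{proof}
We may assume that $J\ge1$ and $G(0)=0$, so that $\|G\|\le3h$. Put $\nu=\|\cdot\|_{\le J}$. Since $s>p$ and $\mu(n;z)\le Cn^{-1/p}\|z\|$, there is $r=r(h,J)$ such that $G_1=G^{[r]}$ satisfies $\nu(G-G_1)\le1$. The values of $G_1$ lie in a closed ball $B$ of $\cC_{s'}$ whose radius is independent of $N$. This ball is closed, bounded and convex in $(\cC_s,\nu)$.

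For $y\in\T^N$ and $z\in B$, put
$$\Psi_y(z)=\sup_{y'}\big(\nu(z-G_1(y'))^2-8h^2d_v(y,y')\big).$$
The function $\nu^2$ is uniformly convex on bounded sets. So there is a nondecreasing function $\delta$, positive on $(0,\infty)$ and independent of $N$ and $G$, such that
$$\Psi_y\Big(\frac{z+z'}2\Big)\le\frac{\Psi_y(z)+\Psi_y(z')}2-\delta(\nu(z-z')),\qquad z,z'\in B.$$
Therefore $\Psi_y$ has a unique minimiser $G_0(y)\in B$. Since $(3+ht)^2\le9+8h^2t$ for $0\le t\le2$,
$$\nu(G_0(y)-G_1(y))^2\le\Psi_y(G_0(y))\le\Psi_y(G_1(y))\le9.$$
Thus $\nu(G_0-G)\le4$. Moreover, $|\Psi_y-\Psi_{y'}|\le8h^2d_v(y,y')$, which implies
$$\delta\big(\nu(G_0(y)-G_0(y'))\big)\le8h^2d_v(y,y').$$
As $\|z\|_2^2\le\|z\|_s\|z\|_{s'}$, the map $G_0$ is bounded and uniformly continuous into $\cC_2$. Its bound and its modulus of continuity do not depend on $N$ or $G$.

Put $\sigma=1/h$ and $g=P_\sigma G_0$. Changing one coordinate moves a point by at most $2N^{-1/v}$. So \eqref{der} gives $\max_b\|\partial_bg(y)\|_2\to0$ as $N\to\infty$, uniformly in $y$ and $G$. By \eqref{Bessel} and Theorem \ref{Lind},
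$$\E_{\phi,\gamma}\,\nu\big(Dg(y)(\phi\gamma)\big)=\E_\gamma\,\nu\big(\sigma Dg(y)\gamma\big)+o(1).$$
The function $\Phi(\gamma)=G_0(y+\sigma\gamma)-G_0(y)$ satisfies $\nu(\Phi(\gamma))\le9+\|\gamma\|_{L_v(0,1)}$, whence $\E\,\nu(\Phi)^q\le C$. We have $R_0\Phi=g(y)-G_0(y)$ and $R_1\Phi=\sigma Dg(y)\gamma$. Consequently $\nu(g-G)\le C$, and Fact \ref{Pisier} for $L_q(W)$ gives $\E_\gamma\,\nu(\sigma Dg(y)\gamma)\le C$. Now apply \eqref{segment}.
\end{proof}

The second lemma compares a large change in one group of variables with a small change in all of them. Comparisons of this kind appear in the metric Kwapie\'n--Sch\"utt inequality of \cite{NS}.

\begin{lem}\label{tail}
Let $G:(\T^D)^M\to Y$ be bounded and Borel. Let $a$ be uniform in $\{1,\dots,M\}$, and let $x^a$ be obtained from $x$ by independently resampling its $a$-th component. For all $I\subset\N$ and $\sigma>0$,
$$\E\|G(x)-G(x^a)\|_I\le2\sup\|G-P_\sigma G\|+4(M\sigma^2)^{-1/s}\sup\|G\|_I.$$
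\end{lem}
\begin{proof}
Consider the operator $Sf=P_\sigma f(x)-P_\sigma f(x^a)$. For Hilbert-valued $f$,
$$\E\|Sf\|^2=\sum_{n\in(\mathbb Z^D)^M}\frac{2\,\#\{a:n_a\ne0\}}M\,e^{-\sigma^2|n|^2}\|\widehat f(n)\|^2\le\frac2{M\sigma^2}\,\E\|f\|^2.$$
Define $q_0\in(1,\infty)$ by $\frac1q=(1-\frac2s)\frac1{q_0}+\frac1s$. On every vector-valued $L_{q_0}$, the norm of $S$ is at most $2$. With $\mathcal K(H)$ denoting the compact operators, we have
$$L_q(\cC_s)=[L_{q_0}(\mathcal K(H)),L_2(\cC_2)]_{2/s},\qquad L_q(\cC_{s'})=[L_{q_0}(\cC_1),L_2(\cC_2)]_{2/s}.$$
So $S$ has norm at most $2(M\sigma^2)^{-1/s}$ on these two spaces, and at most twice that on $L_q(W)$. The latter bound passes to $\|\cdot\|_I$. The triangle inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
By rescaling, it suffices to show that $\omega_F(1)\le1$ implies $\sup\rho_F\le C$. Subdividing segments gives $\omega_F(t)\le1+t$. After changing $F$ by at most $1$, we may assume that it is discrete and that
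\begin{equation}\label{up}
\|F(f)-F(f')\|\le3+\|f-f'\|_X.
\end{equation}
Fix $k\ge2$ and put $h=k^{1/2-1/p_1}$. We shall prove that $\rho_F(ch^{1-2/p_1})\le C$. Since $h\to\infty$ as $k\to\infty$, this suffices.

\emph{Step 1: the configuration.} We make the following construction for each $L\ge k$. Put $n=kL$. A \emph{label} is a $k$-element subset $\kappa$ of $\{1,\dots,n\}$. Choose positive integers $M_n,M_{n-1},\dots,M_1$, in this order, so that
\begin{equation}\label{masses}
\big(k^2M_l^{2/p_1-1}\big)^{1/s}\,B_l\le1,\qquad\text{where }B_l=8+k\Big(k+2^n\sum_{l'>l}M_{l'}\Big)^{1/p_1}.
\end{equation}
This is possible because $p_1>2$. Let $\cA$ be a set of $k+\sum_\kappa M_{\max\kappa}$ elements, called \emph{sites}. A \emph{labelling} $\pi$ assigns a label to every site, so that outside some $k$ sites each label $\kappa$ occurs exactly $M_{\max\kappa}$ times.

Give $\cA$ the counting measure. The space $L_{p_1,q_1}(\cA\times(0,1)^2)$ is isometric to $X$, and we regard $F$ as defined on it. Given integers $N_1\mid N_2\mid\dots\mid N_n$ and points $x_{a,l}\in\T^{N_l}$, define a function $w(\pi,x)$ by
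$$w(\pi,x)(a,\cdot,\cdot)=k^{-1/p_1}\sum_{l\in\pi(a)}e^{\ii x_{a,l}}\otimes\mathsf r_l,\qquad a\in\cA.$$
Let $w_{\le l}$ be the part of this sum with indices at most $l$.

Put $J_0=0$, and choose $N_1,J_1,N_2,J_2,\dots$ successively. Take $N_l$ so large that Lemma \ref{head} applies with $J=J_{l-1}$. By the law of large numbers, we can also arrange that the vector $\phi\gamma\in\mathbb R^{N_l}$ of that lemma satisfies
\begin{equation}\label{LLN}
\mathbb P\big(|e^{\ii\phi\gamma}-1|\ge1\text{ on a set of measure at least }ch^{-2}\big)\ge\tfrac12.
\end{equation}
The functions $w_{\le l}(\pi,x)$ form a compact set, which is determined once $N_1,\dots,N_l$ are known. Using a finite $1$-net and \eqref{up}, choose $J_l>J_{l-1}$ so that $\|F(w_{\le l})\|_{>J_l}\le5$ on this set. The function $w-w_{\le l}$ is bounded by $k$ and is supported on at most $k+2^n\sum_{l'>l}M_{l'}$ sites. Therefore
\begin{equation}\label{amplitude}
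\|F(w(\pi,x))\|_{>J_l}\le B_l\quad\text{for all }\pi,x,l.
\end{equation}

For $\bar l=(l_1<\dots<l_k)$ with $l_k\le L$, define $k$ disjoint labels by
$$\kappa_j(\bar l)=\{(j-1)L+l_1,\dots,(j-1)L+l_k\},\qquad1\le j\le k.$$
Take a uniformly random enumeration $a_1,a_2,\dots$ of $\cA$. Let $\pi_{\bar l}$ give $a_j$ the label $\kappa_j(\bar l)$ for $j\le k$. The other sites receive, in their order, the entries of a fixed list in which each $\kappa$ occurs $M_{\max\kappa}$ times. Let all $x_{a,l}$ be independent of each other and of the enumeration. Write $x^a$ for $x$ with all variables at the site $a$ resampled, and put
$$\Delta_j(\bar l)=F(w(\pi_{\bar l},x))-F(w(\pi_{\bar l},x^{a_j})).$$

\emph{Step 2: the middle interval.} Let $I_l=(J_{l-1},J_l]$. Define $\Theta^L(\bar l)\in\ell_q(\{1,\dots,k\}\times\N)$ by
$$\Theta^L(\bar l)_{j,l}=\big(\E\|\Delta_j(\bar l)\|_{I_{(j-1)L+l}}^q\big)^{1/q}\quad\text{for }l\le L,$$
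and by zero for $l>L$. Since $\|\Delta_j\|\le3+2k$, these vectors are bounded independently of $L$.

Let $\bar l$ and $\bar l'$ differ in one position, and use the same enumeration for both. Then $w(\pi_{\bar l},x)-w(\pi_{\bar l'},x)$ is bounded by $2k^{-1/p_1}$ and supported on $k$ sites. Its quasi-norm is thus at most $2$. So $V(x)=F(w(\pi_{\bar l},x))-F(w(\pi_{\bar l'},x))$ satisfies $\|V(x)\|\le5$.

We have $\Delta_j(\bar l)-\Delta_j(\bar l')=V(x)-V(x^{a_j})$, and the two terms on the right have the same law. The intervals $I_{(j-1)L+l}$ are disjoint for distinct pairs $(j,l)$. Hence
$$\|\Theta^L(\bar l)-\Theta^L(\bar l')\|_q^q\le2^q\sum_{j,l}\E\|V(x)\|_{I_{(j-1)L+l}}^q\le10^q.$$

Along a subsequence of $L$'s, all the numbers $\Theta^L(\bar l)_{j,l}$ converge. By Fatou's lemma, the limit map $\Theta$ on $[\N]^k$ satisfies the hypotheses of Fact \ref{KR} with $\lambda=10$. Let $\mathbb M$ be the resulting set, and fix $\bar l^0\in[\mathbb M]^k$. Choose $\bar l\in[\mathbb M]^k$ with $l_1$ so large that the part of $\Theta(\bar l^0)$ with $l\ge l_1$ has norm at most $1$. Then
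$$\sum_{j=1}^k\sum_{l=l_1}^{l_k}\Theta(\bar l)_{j,l}^q\le Ck.$$
This is a finite sum, so the same estimate holds for some $\Theta^L$ with $L\ge l_k$. For some $j$, the inner sum is then at most $C$. Fix these $L$, $\bar l$ and $j$, and write $\pi=\pi_{\bar l}$, $\kappa=\kappa_j(\bar l)$, $\Delta=\Delta_j(\bar l)$, $\alpha=\min\kappa$ and $\beta=\max\kappa$. We have shown that
\begin{equation}\label{middle}
\E\|\Delta\|_{(J_{\alpha-1},J_\beta]}\le C.
\end{equation}

\emph{Step 3: the final interval.} Conditionally on $\pi$, the site $a_j$ is uniformly distributed among the $M=M_\beta+1$ sites with label $\kappa$. Fix $\pi$ and the variables at all other sites, and consider $G=F(w(\pi,\cdot))$ as a function of the variables at these $M$ sites.

Put $\sigma=k^{-1}M^{-1/p_1}$. By \eqref{Lv}, adding $\sigma\gamma$ to these variables changes $w$ by at most $Ck\sigma M^{1/p_1}=C$ in expected quasi-norm. Thus $\sup\|G-P_\sigma G\|\le C$. Lemma \ref{tail}, together with \eqref{amplitude} and \eqref{masses}, gives $\E\|\Delta\|_{>J_\beta}\le C$. Combining this with \eqref{middle}, we obtain
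\begin{equation}\label{late}
\E\|\Delta\|_{>J_{\alpha-1}}\le C.
\end{equation}

\emph{Step 4: the initial interval.} For $y\in\T^{N_\alpha}$, let $x\oplus y$ be obtained by adding the step function $y$ to every $x_{a_j,l}$ with $l\in\kappa$. This makes sense because $N_\alpha\mid N_l$. Let $u=\phi\gamma\in\mathbb R^{N_\alpha}$ be as in Lemma \ref{head}, independent of everything else. Put $f=w(\pi,x)$ and $f'=w(\pi,x\oplus u)$.

Given the enumeration, the pairs $(x,x^{a_j})$ and $(x\oplus u,x^{a_j})$ have the same law. So \eqref{late} and the triangle inequality give
$$\E\|F(f)-F(f')\|_{>J_{\alpha-1}}\le C.$$
By \eqref{Lv} and Khintchine's inequality,
$$\|w(\pi,x\oplus y)-w(\pi,x\oplus y')\|_X\le Ch\,d_v(y,y').$$
Hence Lemma \ref{head} applies to a fixed multiple of the map $y\mapsto F(w(\pi,x\oplus y))$. For uniform $y$, the pair $(x\oplus y,x\oplus(y+u))$ has the law of $(x,x\oplus u)$. Therefore $\E\|F(f)-F(f')\|_{\le J_{\alpha-1}}\le C$, and altogether
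\begin{equation}\label{all}
\E\|F(f)-F(f')\|\le C.
\end{equation}

On the site $a_j$, we have
$$f'-f=k^{-1/p_1}\sum_{l\in\kappa}(e^{\ii u}-1)e^{\ii x_{a_j,l}}\otimes\mathsf r_l.$$
On the event in \eqref{LLN}, the Paley--Zygmund inequality shows that $|f'-f|\ge ch$ on a set of measure at least $ch^{-2}$. So $\|f-f'\|_X\ge ch^{1-2/p_1}$ with probability at least $1/2$. By \eqref{all}, $\rho_F(ch^{1-2/p_1})\le C$, as required.
\end{proof}

\section{Proof of Proposition \ref{C}}

Write $q=q_2$. Since $\ell_q$ embeds linearly into the diagonal of $\cC_{p_2,q}$ \cite{CD}, it suffices to embed $L_{p_1}$ into $\ell_q$. We use the usual composition of the Gaussian kernel embedding with the Mazur map (see \cite[Section 2]{Ba}). This is a map $\psi:\ell_2\to\ell_1$ with $\omega_\psi(t)\le C\min\{1,t\}$ and $\rho_\psi(1)>0$.

\begin{proof}[Proof of Proposition \ref{C}]
Put $\alpha=2q/p_1\in(0,1)$, and define
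$$\Phi(\xi)=\big(2^{n\alpha}(\psi(2^{-n}\xi)-\psi(0))\big)_{n\in\mathbb Z}\in\ell_1(\ell_1)\cong\ell_1.$$
Then $\|\Phi(\xi)-\Phi(\xi')\|_1$ is equivalent to $\|\xi-\xi'\|_2^\alpha$. The upper bound comes from two geometric series. The lower bound comes from the term with $2^n\le\|\xi-\xi'\|_2<2^{n+1}$. Composing with Schoenberg's embedding, we get a map $\Phi_1:L_{p_1}\to\ell_1$ for which $\|\Phi_1(f)-\Phi_1(f')\|_1$ is equivalent to $\|f-f'\|_{p_1}^q$.

For $a\in\ell_1$, put
$$\Psi(a)=\big(2^{-j/q}(\chi_{\{n\le2^ja_j\}}-\chi_{\{n\le0\}})\big)_{j\ge1,\,n\in\mathbb Z}.$$
The quantity
$$\|\Psi(a)-\Psi(a')\|_q^q=\sum_{j\ge1}2^{-j}\big|\lfloor2^ja_j\rfloor-\lfloor2^ja'_j\rfloor\big|$$
differs from $\|a-a'\|_1$ by at most $1$. Hence $\Psi\circ\Phi_1$ satisfies \eqref{CL}.
\end{proof}

\begin{rem}
The following cases are not decided here: Theorem \ref{A}(i) for the non-normable ideals with $p_2\le1\le q_2$; Theorem \ref{A}(ii) for $q_2=2\ne p_2$; and Theorem \ref{B} for $q_2=1$. We also do not classify coarse and uniform embeddings of $L_{p_1,q_1}(0,1)$ when $p_1\le2$ and $q_1\ne p_1$.
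\end{rem}

\end{document}
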